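\documentclass[a4paper,aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GB}{\mathcal{G}}
\newcommand{\Wey}{\mathcal{C}}

\begin{document}

\title{Exact Polynomial Actions for Loop Quantum Cosmology in Fourth-Order Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Loop Quantum Cosmology (LQC), a term quadratic in the energy density turns the Big Bang into a bounce. The metric actions proposed for this dynamics are approximate, or else involve infinite series or non-polynomial functions of the curvature. We show that finitely many terms suffice. For every fluid with constant equation of state $w>-1$, $w\neq1/3$, there is a polynomial $f(R,P,Q)$, with $P=R_{\mu\nu}R^{\mu\nu}$ and $Q=R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}$, whose full field equations are solved by the entire LQC history, including the bounce. Order reduction of this theory gives the LQC Friedmann equation with no correction at any higher order. For a massless scalar field the lowest possible degree in the curvature is five, and we give the essentially unique quintic action explicitly. The restrictions on the matter are sharp: no polynomial exists for radiation, and no $C^3$ function of the Riemann tensor works for two different values of $w$. We also find the general solution of the first-order problem, and prove that a smooth exact action exists for the modified model mLQC-II.
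\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Followed into the past, the standard cosmological solutions of General Relativity (GR) end at a Big Bang, where density and curvature are infinite. This is commonly read as a failure of the classical theory, which quantum gravity should repair. Loop Quantum Cosmology (LQC) offers a concrete mechanism~\cite{APS,AS}. For a spatially flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) universe, its effective dynamics is
\begin{equation}\label{lqc}
H^2=\frac{\kappa\rho}{3}\left(1-\frac{\rho}{\rho_c}\right),\qquad \dot\rho=-3H(\rho+p)\,,
\end{equation}
where $H=\dot a/a$, $\kappa=8\pi G_N$, and $\rho_c$ is a critical density of Planckian size. For $p=w\rho$ with constant $w>-1$, the bouncing solution is
\begin{equation}\label{bounce}
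\rho=\frac{\rho_c}{1+q^2\kappa\rho_c\,t^2/3}\,,\qquad a\propto\rho^{-1/(2q)}\,,\qquad q\equiv\frac32(1+w)>0\,.
\end{equation}
The case of main interest is the massless scalar field, $w=1$, for which Eq.~\eqref{lqc} was derived from the quantum theory~\cite{APS,Taveras}.

Covariant actions for Eq.~\eqref{lqc} have been sought along three lines. The first enlarges the set of fields. Palatini and metric-affine Lagrangians have been obtained numerically and fitted by analytic functions~\cite{OlmoSingh,Delhom}. Exact descriptions exist with a mimetic scalar~\cite{CM,Langlois} and, more recently, with a cuscuton~\cite{Miranda25,AG}.

The second line keeps only the metric and arranges the curvature terms so that the Friedmann equation contains no higher derivatives. This is done with infinite series~\cite{DateSengupta,Helling} or with non-polynomial invariants~\cite{Chinaglia,BM} (see also Ref.~\cite{Gao}). The result has the form $h(H^2)=\rho$. However, Eq.~\eqref{lqc} assigns two densities to each $H^2$ below the maximum, which is reached at $\rho=\rho_c/2$. The Lagrangian must then be multivalued, as Borissova and Magueijo have stressed for quasi-topological theories~\cite{BM}.

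The third line accepts higher derivatives. Odintsov and Oikonomou reconstructed $f(R)$ from the dust solution in the limits of small and large time~\cite{OO}. Sotiriou~\cite{Sotiriou} used order reduction~\cite{Bel,Simon} to match Eq.~\eqref{lqc} at first order around GR, and his method was extended to Gauss--Bonnet theories~\cite{Terrucha,Barros} and to modified LQC~\cite{Ribeiro}. Our starting point is the work of Miranda, Vernieri, Capozziello and Lobo~\cite{MVCL}, who found three families of first-order solutions in $f(R,P,Q)$ gravity. As they point out, their approximation holds up to $\rho\sim0.1\rho_c$ and fails at the bounce. They also leave open the general solution of their matching equation and the extension to modified LQC.

In this paper we stay within $f(R,P,Q)$ gravity and remove the approximation. We say that an action \emph{reproduces} LQC for a given fluid if the LQC history solves its full, unreduced field equations at all times. Our results are the following.
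\begin{enumerate}
\item A polynomial $f(R,P,Q)$ that reproduces LQC exists if and only if $w\neq1/3$. Its order-reduced Friedmann equation is Eq.~\eqref{lqc} to all orders.
\item For $w=1$, and for all but finitely many other $w$, the lowest possible degree in the curvature is five. The quintic is unique up to terms that drop out of the FLRW equations. For $w=1$ it is given by Eqs.~\eqref{quintic} and~\eqref{coeffs}.
\item No $C^3$ function of the Riemann tensor reproduces LQC for two values of $w$. No smooth metric Lagrangian with finitely many derivatives does so for all barotropic fluids.
\item The matching equation of Ref.~\cite{MVCL} can be solved in general, and the model mLQC-II with a massless scalar has a smooth, single-valued exact action.
\end{enumerate}
To our knowledge, these are the first polynomial metric actions for the exact LQC bounce. The third result extends the obstruction of Ref.~\cite{BM} to theories whose Friedmann equation has higher derivatives, while the first shows that such theories escape it once the fluid is fixed. All our results concern the flat background, and we make no claim of stability for the unreduced theories.

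In Sec.~\ref{sec:model} we reduce the action to FLRW metrics. In Sec.~\ref{sec:friedmann} we solve the Friedmann equation for the Lagrangian and derive the obstructions. The exact actions are constructed in Sec.~\ref{sec:solutions} and discussed in Sec.~\ref{sec:conclusions}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fourth-order gravity and symmetry reduction}\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work with the action
\begin{equation}\label{action}
\mathcal S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,f(R,P,Q)+\mathcal S_m\,,
\end{equation}
where the matter is minimally coupled. The \emph{degree} of a polynomial $f$ is its degree in the curvature, so $R$ counts as one and $P$, $Q$ as two. We also use the Gauss--Bonnet invariant $\GB=R^2-4P+Q$ and the square of the Weyl tensor, $\Wey=Q-2P+R^2/3$.

For the metric $ds^2=-N^2dt^2+a^2d\mathbf{x}^2$, the Riemann tensor is determined by
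\begin{equation}
X=\frac{\dot a^2}{N^2a^2}\,,\qquad Y=\frac1{Na}\frac{d}{dt}\frac{\dot a}{N}\,.
\end{equation}
When $N=1$ we have $X=H^2$ and $D\equiv Y-X=\dot H$. The invariants are
\begin{equation}\label{invariants}
R=6(X+Y)\,,\qquad \GB=24XY\,,\qquad 4P-R^2=12D^2\,,\qquad \Wey=0\,.
\end{equation}
Let $F(X,Y)$ be the value of $f/6$ on these metrics. By Eq.~\eqref{invariants}, it is \emph{symmetric} under $X\leftrightarrow Y$. Conversely, a symmetric polynomial is a polynomial in $X+Y$ and $XY$. It therefore comes from a polynomial $f$ of the same degree, and determines $f$ up to multiples of $\Wey$.

The $0$--$0$ field equation follows by varying the lapse in the reduced action, which is legitimate for FLRW symmetry~\cite{FelsTorre}. Per unit comoving volume, the gravitational action is $(3/\kappa)\int dt\,Na^3F$. Around $N=1$ we have $\delta X=-2X\delta N$, $\delta Y=-2Y\delta N-H\delta\dot N$ and $\delta\mathcal S_m=-\int dt\,a^3\rho\,\delta N$. One integration by parts gives
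\begin{equation}\label{friedmann}
\E[F]\equiv F-2XF_{,X}+(2X-Y)F_{,Y}+H\frac{d}{dt}F_{,Y}=\frac{\kappa\rho}{3}\,,
\end{equation}
where a comma denotes a partial derivative. In particular,
\begin{equation}\label{trivial}
\E[1]=1\,,\qquad \E[X+Y]=X\,,\qquad \E[XY]=0\,,
\end{equation}
which are the cosmological, Einstein and Gauss--Bonnet terms.

Where $H\neq0$, the spatial field equations follow from Eq.~\eqref{friedmann}, the Bianchi identity and the conservation law. At the bounce they follow by continuity. Hence Eq.~\eqref{friedmann} is the only equation we need to solve. It also holds for any Lagrangian built from the metric and the Riemann tensor, in which case $F$ need not be symmetric.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modified Friedmann equation and conditions for a bounce}\label{sec:friedmann}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

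We choose units such that $\kappa\rho_c=3$ and put $x=\rho/\rho_c$. A prime denotes $d/dx$, and $\theta=x\,d/dx$. Consider any Friedmann law $H^2=X(x)$ and a fluid with constant $w$. Since $\dot x=-2qHx$, we have
\begin{equation}\label{kinematics}
H\frac{d}{dt}=-2qX\theta\,,\qquad D=-qxX'\,.
\end{equation}
The history is thus a curve $\Gamma(x)=(X(x),Y(x))$ in the plane, and the field equation is $\E[F]=x$ along $\Gamma$.

\subsection{General solution}

It is useful to allow any source and solve $\E[F]=E(x)$. The freedom of an arbitrary function is familiar from reconstruction in Gauss--Bonnet theories~\cite{NO}. We choose that function so that no integration is needed.

Let $U(x)$, $A(x)$ and $B(x)$ be the values of $F$, $F_{,X}$ and $F_{,Y}$ on $\Gamma$. They obey the chain rule
\begin{equation}\label{chain}
U'=AX'+BY'\,,
\end{equation}
and $\E$ depends on $F$ only through them. Indeed, Eqs.~\eqref{friedmann} and~\eqref{kinematics} give
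\begin{equation}\label{udef}
\E=U-DB-Xu\,,\qquad u\equiv2A-B+2q\,\theta B\,.
\end{equation}
We differentiate the first relation and use $-DB'=qX'\theta B=X'[(u+B)/2-A]$. For any three functions $U$, $A$, $B$, this yields the identity
\begin{equation}
\E'+Xu'-\tfrac12(3B-u)X'=U'-AX'-BY'\,.
\end{equation}
Therefore $\E=E$ and Eq.~\eqref{chain} hold together if and only if
\begin{equation}\label{general}
B=\frac u3+\frac23\,\frac{E'+Xu'}{X'}\,,\qquad A=\frac{u+B}{2}-q\,\theta B\,,\qquad U=E+Xu+DB\,.
\end{equation}
The function $u(x)$ is arbitrary, except that $B$ must be regular at the zeros of $X'$. \emph{The solutions of $\E[F]=E$ are exactly the functions $F$ whose value and gradient on $\Gamma$ have the form~\eqref{general}.}

\subsection{The first-order problem}

In Ref.~\cite{MVCL} one writes $f=R+\epsilon\varphi$ and evaluates the correction on the GR history. With $\Phi=\epsilon\varphi/6$, Eq.~\eqref{friedmann} reads $H^2=x-\E[\Phi]$. The matching equation of that paper is therefore $\E[\Phi]=x^2$ on the curve $X=x$, $D=-qx$. By Eq.~\eqref{general}, its general solution for every $w>-1$ is
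\begin{equation}\label{firstorder}
B=\frac{u+2\theta u+4x}{3}\,,\qquad A=\frac{u+B}{2}-q\,\theta B\,,\qquad U=x^2+xu-qxB\,.
\end{equation}
For $w\neq1/3$ this has a simple covariant form. Define $x=R/[6(2-q)]$ also off the curve, and let $J=\GB/24-(1-q)x^2$, which vanishes on it. The derivative of $\Phi$ with respect to $XY$ at fixed $X+Y$ is $(A-B)/D$. Taylor's theorem then shows that the smooth solutions near the curve are
\begin{equation}
\frac{\epsilon\varphi}{6}=U(x)+\frac{B(x)-A(x)}{qx}\,J+J^2\,\Psi_1+\Wey\,\Psi_2\,,
\end{equation}
where $u(x)$ and $\Psi_{1,2}(R,P,Q)$ are arbitrary smooth functions. For example, $u=-2(1+2q)x/(3q)$ gives $A=B$ and the known term~\cite{Sotiriou,MVCL}
\begin{equation}\label{R2}
\epsilon\varphi=\frac{2R^2}{9(1+w)(3w-1)\kappa\rho_c}\,.
\end{equation}

\subsection{Dependence on the equation of state}\label{sec:nogo}

We now return to the exact problem and show that a regular action has to be adapted to the matter. The obstruction sits at the maximum of $H$. We only assume that the Friedmann law has a point $x_*>0$ with
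\begin{equation}\label{maximum}
X(x_*)>0\,,\qquad X'(x_*)=0\,,\qquad \nu\equiv x_*^2X''(x_*)\neq0\,.
\end{equation}
In LQC, $x_*=1/2$.

\emph{No Lagrangian that is a $C^3$ function of the metric and the Riemann tensor reproduces such a law near $x_*$ for two different values of $w>-1$.}

To prove this, regard $F$ as a function of $X$ and $D$, in this argument only. Equation~\eqref{friedmann} becomes
\begin{equation}
\E=\E_0+H\dot D\,F_{,DD}\,,\qquad \E_0=F-2XF_{,X}+(3X-D)F_{,D}+2XDF_{,XD}\,,
\end{equation}
and direct differentiation gives
\begin{equation}\label{dE0}
\E_{0,D}=(3X-D)F_{,DD}+2XDF_{,XDD}\,.
\end{equation}
At $x_*$, every fluid passes through the same point $(X,D)=(X(x_*),0)$, with $\theta X=0$, $\theta D=-q\nu$ and $H\dot D=2q^2\nu X$. The field equation there is $\E_0+2q^2\nu XF_{,DD}=x_*$. If it holds for two positive values of $q$, then $F_{,DD}=0$ at that point, and Eq.~\eqref{dE0} gives $\E_{0,D}=0$ as well. Applying $\theta$ to $\E=x$ at $x_*$ now leaves a single term,
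\begin{equation}
-2q^3\nu^2X\,F_{,DDD}=x_*\,.
\end{equation}
This can hold for only one $q$, which is a contradiction.

Covariant derivatives of the curvature do not restore a universal action. \emph{No smooth Lagrangian depending on the metric, the Riemann tensor and finitely many of its derivatives reproduces the law for all equations of state $p(\rho)$ in a $C^\infty$ neighbourhood of $p=w\rho$.}

For such a Lagrangian the Friedmann equation is $\E(H,\dot H,\dots,H^{(n)})=x$, with $\E$ smooth. On the expanding solution for $p=w\rho$, choose a time $t_0$ at which $H>0$ and $x=x_0$ is close to $x_*$, but different from it. Let $H_\eta=H+\eta\chi(t)$, where $\chi$ is smooth, equals one near $t_0$, and is supported in a short interval on which $X'\neq0$. For small $\eta$, define the density on that interval by $X(x_\eta)=H_\eta^2$, and the pressure by the conservation law.

The new density is still strictly decreasing, so the pressure is a function $p_\eta(\rho)$. It equals $w\rho$ outside a compact interval and tends to $w\rho$ in $C^\infty$ as $\eta\to0$. By assumption, the deformed history solves the field equation. At $t_0$ the deformation shifts $H$ and leaves all its time derivatives unchanged. Differentiation with respect to $\eta$ therefore gives
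\begin{equation}
\frac{\partial\E}{\partial H}=\frac{2H}{X'(x_0)}\,.
\end{equation}
As $x_0\to x_*$, the left-hand side stays bounded and the right-hand side diverges. This proves the claim.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact functional forms of $f(R,P,Q)$}\label{sec:solutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Solution I: polynomial actions for constant $w$}\label{sec:poly}

We now fix $w>-1$ and prove our main result. \emph{A polynomial $f(R,P,Q)$ that reproduces LQC exists if and only if $w\neq1/3$. It equals $R$ plus terms of degree at least two.}

The LQC curve is
\begin{equation}\label{curve}
X=x(1-x)\,,\qquad D=qx(2x-1)\,,\qquad Y=(1-q)x+(2q-1)x^2\,.
\end{equation}
If $F$ is homogeneous of degree $k$, then $\E[F]$ is a polynomial containing only the powers $x^k,\dots,x^{2k}$. The orders $x^0$ and $x^1$ of $\E[F]=x$ thus force
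\begin{equation}
F=X+Y+\alpha(X+Y)^2+\beta XY+\dots\,,\qquad \E[F]=x+\left[3q(q-2)\alpha-1\right]x^2+O(x^3)\,.
\end{equation}
For $q=2$, that is $w=1/3$, the $x^2$ term cannot vanish, so there is no solution. For $q\neq2$ it fixes $\alpha$, in agreement with Eq.~\eqref{R2}.

Assume from now on that $q\neq2$. We first build polynomial solutions that need not be symmetric, and then show that one of them can be made symmetric. We allow complex coefficients, since $\E$ is real and linear and we may take the real part at the end.

\medskip
\noindent\emph{Step 1: solutions without symmetry.} Define
\begin{equation}
Z=2X+D/q\,,\qquad \Pi=X-Z+Z^2\,.
\end{equation}
These are global polynomial coordinates on the plane, with inverse $X=\Pi+Z-Z^2$, $D=q(Z-2X)$. The curve~\eqref{curve} is $\Pi=0$, $Z=x$.

Take $E=x$ in Eq.~\eqref{general}, and let $u$ be a polynomial such that
\begin{equation}\label{cond1}
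u'(1/2)=-4\,.
\end{equation}
Then $v\equiv(1+Xu')/(1-2x)$ is a polynomial, and so are $B=(u+2v)/3$, $A$ and $U$. Put
\begin{equation}
F_0=U(Z)+\left[A(Z)+(1-2q)B(Z)\right]\Pi\,.
\end{equation}
At fixed $Z$ we have $\partial_\Pi=\partial_X+(1-2q)\partial_Y$. Together with Eq.~\eqref{chain}, this shows that $F_0$ has value $U$ and gradient $(A,B)$ on the curve. Hence $\E[F_0]=x$, and the same holds after adding any multiple of $\Pi^2$.

\medskip
\noindent\emph{Step 2: a criterion for symmetry.} Let a tilde denote the exchange $X\leftrightarrow Y$, and put $K=F_0-\tilde F_0$. Suppose that
\begin{equation}\label{ideal}
K=K_1\Pi^2+K_2\tilde\Pi^2
\end{equation}
for some polynomials $K_1$, $K_2$. Since $\tilde K=-K$, we then have $K=W\Pi^2-\tilde W\tilde\Pi^2$, with $W=(K_1-\tilde K_2)/2$. Thus $F=F_0-W\Pi^2$ is a symmetric solution. It remains to choose $u$ so that Eq.~\eqref{ideal} holds.

This is a condition at the intersections of the parabola $\Pi=0$ with its mirror image. Substituting Eq.~\eqref{curve}, we find
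\begin{equation}
\tilde\Pi\big(\Gamma(x)\big)=x(2x-1)\,m(x)\,,\qquad m(x)=8(q-1)^2x^2-4(q-1)(q-2)x-(q-2)\,.
\end{equation}
The values $m(0)=2-q$, $m(1/2)=q$ and $m(1)=4q^2-5q+2$ are all nonzero. For $q=1$, $m$ is constant. Otherwise its discriminant $16q(q-1)^2(q-2)$ is nonzero, so $m$ has two distinct roots $x_1,x_2\notin\{0,1/2,1\}$, which may be complex. The points $\Gamma(0)$ and $\Gamma(1/2)$ lie on the diagonal $X=Y$. The points $\Gamma(x_1)$ and $\Gamma(x_2)$ do not, and so they are mirror images of each other.

All the roots are simple, so $(\Pi,\tilde\Pi)$ are local coordinates at each intersection. We now use the local-to-global principle behind Max Noether's theorem: if an ideal $I\subset\mathbb C[X,Y]$ has finitely many zeros, then $\mathbb C[X,Y]/I$ is the product of its localizations at those zeros (Ref.~\cite{Fulton}, Sec.~2.9). For $I=(\Pi^2,\tilde\Pi^2)$, each factor has the basis $1,\Pi,\tilde\Pi,\Pi\tilde\Pi$. Therefore Eq.~\eqref{ideal} holds if and only if
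\begin{equation}\label{local}
K=K_{,\Pi}=K_{,\tilde\Pi}=K_{,\Pi\tilde\Pi}=0
\end{equation}
at every intersection.

\medskip
\noindent\emph{Step 3: the diagonal points.} Here the reflection exchanges the two local coordinates, and $K$ is odd under it. Thus $K$ and $K_{,\Pi\tilde\Pi}$ vanish automatically. The gradient of $K$ vanishes when $A=B$, which by Eq.~\eqref{general} means $u=v+3q\,\theta B$. The two conditions are
\begin{equation}\label{cond2}
u(0)=1\,,\qquad u(1/2)=\left[v+qv'+\tfrac12qu'\right]_{x=1/2}\,.
\end{equation}
The last bracket involves only $u'$, $u''$ and $u'''$ at $1/2$, so the second condition just fixes $u(1/2)$.

\medskip
\noindent\emph{Step 4: the other two points.} This step is needed only for $q\neq1$. We impose
\begin{equation}\label{cond3}
U=A=B=0\qquad\text{at } x_1\text{ and }x_2\,.
\end{equation}
By Eq.~\eqref{general}, the highest derivatives of $u$ in $U-DB$, $B$ and $A$ are $u$, $u'$ and $u''$, with respective coefficients
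\begin{equation}\label{triangular}
X\,,\qquad \frac{2X}{3(1-2x)}\,,\qquad -\frac{2qxX}{3(1-2x)}\,.
\end{equation}
These are finite and nonzero at $x_i$. Hence Eq.~\eqref{cond3} fixes $u(x_i)$, $u'(x_i)$ and $u''(x_i)$ in turn, and it makes $K$ and its gradient vanish at both points.

At $\Gamma(x_1)$, the derivative $K_{,\Pi\tilde\Pi}$ is then proportional to the Hessian of $K$ evaluated on the tangents of the two parabolas, $(X'(x_1),Y'(x_1))$ and $(Y'(x_2),X'(x_2))$. It vanishes if
\begin{equation}\label{cond4}
A'(x_1)Y'(x_2)+B'(x_1)X'(x_2)=A'(x_2)Y'(x_1)+B'(x_2)X'(x_1)\,,
\end{equation}
and the condition at $\Gamma(x_2)$ is the same. The value $u'''(x_i)$ is still free. It enters only through $A'(x_i)$, with the last coefficient in Eq.~\eqref{triangular}. Moreover, $Y'=1-q+2(2q-1)x$ cannot vanish at both roots. So Eq.~\eqref{cond4} can be solved for $u'''(x_1)$ or for $u'''(x_2)$.

\medskip
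Conditions~\eqref{cond1}, \eqref{cond2}, \eqref{cond3} and~\eqref{cond4} are thus met by prescribing finitely many derivatives of $u$ at distinct points. Hermite interpolation provides a polynomial $u$ with these derivatives, which completes the proof.

\medskip
Let us see what this implies for order reduction. Restoring units, the action is $f=R+\sum_{k\geq2}\epsilon^{k-1}f_k$, where $\epsilon=1/(\kappa\rho_c)$ and each $f_k$ has degree $k$ and is independent of $\rho_c$. Order reduction seeks a formal series $H^2=\sum_n\epsilon^nX_n(\rho)$. By Eqs.~\eqref{trivial} and~\eqref{kinematics}, the order $\epsilon^n$ of Eq.~\eqref{friedmann} expresses $X_n$ in terms of $X_0,\dots,X_{n-1}$ and their derivatives. The series is therefore unique. Since Eq.~\eqref{lqc} is a solution for every $\epsilon$, we conclude that
\begin{equation}\label{allorders}
X_0=\frac{\kappa\rho}{3}\,,\qquad X_1=-\frac{\kappa^2\rho^2}{3}\,,\qquad X_n=0\quad\text{for all }n\geq2\,.
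\end{equation}
\emph{The perturbative series terminates, and LQC is the only flat cosmology with this fluid that order reduction retains.}

\subsection{Solution II: the minimal action for a massless scalar field}

We now set $w=1$, so that $q=3$, and look for the lowest degree. It is convenient to use
\begin{equation}
r=\frac{R}{\kappa\rho_c}\,,\qquad d^2=\frac{4P-R^2}{3\kappa^2\rho_c^2}\,.
\end{equation}
On FLRW metrics, $r=2(X+Y)$, and we may take $d=-2D/3$. The symmetric polynomials are the polynomials in $r$ and $d^2$, and $r^2-9d^2=16XY$ is the Gauss--Bonnet term. Up to that term and multiples of $\Wey$, the most general candidate of degree at most five is
\begin{equation}\label{quintic}
\frac{f}{\kappa\rho_c}=r+c_{02}\,d^2+c_{30}\,r^3+c_{12}\,rd^2+c_{40}\,r^4+c_{22}\,r^2d^2+c_{04}\,d^4+c_{50}\,r^5+c_{32}\,r^3d^2+c_{14}\,rd^4\,.
\end{equation}

Put $y=2x$. On the LQC curve $r=y(2y-1)$ and $d=y(1-y)$, and the field equation is $\E[f/(\kappa\rho_c)]=y$. For a function $M(r,d)$, Eq.~\eqref{friedmann} reads
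\begin{equation}\label{Erd}
\E[M]=M-\frac y2(5y-4)M_{,r}-\frac y2(4-3y)M_{,d}+y(2-y)\,\theta\left(M_{,d}-3M_{,r}\right),
\end{equation}
with $\theta=y\,\partial_y$ along the curve. Table~\ref{table} lists the result for each monomial.

\begin{table}[h]
\caption{Coefficients of the powers of $y$ in $\E[M]$ for $w=1$, from Eq.~\eqref{Erd}. Empty entries are zero.}\label{table}
\begin{ruledtabular}
\begin{tabular}{c|cccccccccc}
$M$ & $y$ & $y^2$ & $y^3$ & $y^4$ & $y^5$ & $y^6$ & $y^7$ & $y^8$ & $y^9$ & $y^{10}$\\ \hline
$r$ & $1$ & $-1/2$ & & & & & & & & \\
$d^2$ & & $1$ & $-5$ & $2$ & & & & & & \\
$r^3$ & & & $-31$ & $417/2$ & $-354$ & $122$ & & & & \\
$rd^2$ & & & $-15$ & $129/2$ & $-73$ & $43/2$ & & & & \\
$r^4$ & & & & $65$ & $-562$ & $1596$ & $-1720$ & $512$ & & \\
$r^2d^2$ & & & & $41$ & $-258$ & $522$ & $-409$ & $102$ & & \\
$d^4$ & & & & $17$ & $-82$ & $132$ & $-86$ & $19$ & & \\
$r^5$ & & & & & $-111$ & $2355/2$ & $-4620$ & $8340$ & $-6720$ & $1752$\\
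$r^3d^2$ & & & & & $-79$ & $1315/2$ & $-1985$ & $5449/2$ & $-1690$ & $370$\\
$rd^4$ & & & & & $-47$ & $595/2$ & $-698$ & $767$ & $-395$ & $151/2$
\end{tabular}
\end{ruledtabular}
\end{table}

The columns $y^2,\dots,y^{10}$ give nine linear equations for the nine coefficients. Write $c_{30}=15\xi$ and $c_{40}=91\zeta$. The first two and the last two of these equations give
\begin{equation}
c_{02}=\tfrac12\,,\qquad c_{12}=-\tfrac16-31\xi\,,\qquad (c_{50},c_{32},c_{14})=1001\,\tau\,(-1237,\;12312,\;-31632)\,,
\end{equation}
for some $\tau$. The columns $y^7$ and $y^8$ then give
\begin{equation}
c_{22}=25207716\,\tau-1032\,\zeta\,,\qquad c_{04}=3088\,\zeta-80835408\,\tau\,.
\end{equation}
The remaining columns, $y^4$, $y^5$ and $y^6$, become
\begin{equation}
\begin{pmatrix}1128&16099&-340685580\\ 3047&38102&-776927091\\ 2327&28296&-573131103\end{pmatrix}
\begin{pmatrix}\xi\\ \zeta\\ \tau\end{pmatrix}=\begin{pmatrix}39/4\\ 73/6\\ 43/6\end{pmatrix}.
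\end{equation}
The determinant is congruent to $1$ modulo $5$, so there is exactly one solution. With $\Delta=153\,993\,469\,752$, it is $c_{02}=1/2$ and
\begin{equation}\label{coeffs}
\begin{aligned}
c_{30}&=-68\,841\,538\,605/\Delta\approx-0.447\,, &\qquad c_{12}&=116\,606\,934\,825/\Delta\approx0.757\,,\\
c_{40}&=41\,144\,989\,782/\Delta\approx0.267\,, & c_{22}&=-422\,162\,907\,180/\Delta\approx-2.741\,,\\
c_{04}&=1\,253\,680\,875\,984/\Delta\approx8.141\,, & c_{50}&=-2\,183\,365\,613/\Delta\approx-0.014\,,\\
c_{32}&=21\,731\,283\,288/\Delta\approx0.141\,, & c_{14}&=-55\,832\,029\,968/\Delta\approx-0.363\,.
\end{aligned}
\end{equation}
Since the solution is unique and $c_{50}\neq0$, we obtain the following result. \emph{The action~\eqref{quintic}, with the coefficients~\eqref{coeffs}, reproduces LQC for a massless scalar field. No polynomial $f(R,P,Q)$ of lower degree does so. Every other quintic that does differs from it by a constant times $\GB$ and a polynomial multiple of $\Wey$.}

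Up to $\GB$ and $\Wey$, the quadratic term is $R^2/(18\kappa\rho_c)$, which is Eq.~\eqref{R2} at $w=1$. Eight further terms thus turn the first-order action of Refs.~\cite{Sotiriou,MVCL} into an exact one. All the corrections in Eq.~\eqref{quintic} are at least quadratic in the Ricci tensor, so every Ricci-flat metric remains a vacuum solution.

For general $w$, the same ansatz gives a $9\times9$ linear system whose entries are polynomials in $q$. Its determinant is a polynomial in $q$, and $c_{50}$ is a rational function of $q$. We have just seen that neither vanishes at $q=3$. Hence existence, uniqueness and minimality of the quintic hold for all but finitely many $w$.

\subsection{Solution III: smooth actions for modified LQC}

Finally, consider a general law $X(x)$ that is smooth on $[0,x_b]$, positive inside this interval and zero at its ends, with $X'(0)=1$. Assume that $X'$ has a single zero $x_*$ in $[0,x_b]$, and that Eq.~\eqref{maximum} holds there. \emph{If $w\neq1/3$ and the map $x\mapsto(R,\GB)$ is injective, then the law is reproduced by a function $f(R,\GB)$ that is smooth on the whole plane and equals $R$ up to terms of second order in the curvature.}

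To see this, take $E=x$ and choose $u'(x_*)=-1/X(x_*)$, so that $B$ in Eq.~\eqref{general} is smooth. As in Step 3, choose $u(0)=1$ and $u(x_*)$ so that $A=B$ at $0$ and at $x_*$. These are the only zeros of $D$, and they are simple. The functions
\begin{equation}
F_2=\frac{A-B}{D}\,,\qquad F_1=B-XF_2
\end{equation}
are therefore smooth, and Eq.~\eqref{chain} becomes $U'=F_1\,(X+Y)'+F_2\,(XY)'$.

The curve $x\mapsto(X+Y,XY)$ has nonzero velocity everywhere. Where $D\neq0$, this holds because $X'\neq0$ and the change of variables from $(X,Y)$ has Jacobian $-D$. At $0$ and $x_*$, $(X+Y)'$ equals $2-q$ and $-q\nu/x_*$, respectively. Being injective, the curve is an embedded compact arc. In a tubular neighbourhood, define $F$ to be affine in the normal coordinate, with value $U$ and gradient $(F_1,F_2)$ on the arc. A cutoff extends it to the plane. Since $U(0)=0$ and $F_1(0)=1$, the function $f=6F$ has the stated properties.

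We apply this to mLQC-II~\cite{YDM,LSW}, which was treated at first order in Ref.~\cite{Ribeiro}. Let $\gamma\approx0.2375$ be the Barbero--Immirzi parameter, and let $z=\sin^2(\lambda b/2)\in[0,1]$, where $\lambda b$ is the holonomy angle. In our units, the Hamiltonian constraint and the equation for the volume are
\begin{equation}
x=4z(1+\gamma^2z)\,,\qquad X=4z(1-z)(1+2\gamma^2z)^2\,.
\end{equation}
Here $dx/dz>0$, and $X'=1+(6\gamma^2-2)z-8\gamma^2z^2$ has one simple zero in $[0,1]$. For $w=1$ we find
\begin{equation}
R=24z\left[-1+(4-13\gamma^2)z+(22\gamma^2-10\gamma^4)z^2+16\gamma^4z^3\right].
\end{equation}
The bracket is increasing and is positive at $z=1$. Thus $R$ takes each positive value at most once.

Suppose that two different densities $x$ and $\hat x$ gave the same $(R,\GB)$. Their pairs $(X,Y)$ would be either equal or exchanged. They cannot be equal, because the sign of $D$ selects an interval on which $X$ is strictly monotonic. If they are exchanged, the common value of $R$ is $6[X(x)+X(\hat x)]\geq0$. It cannot be positive, by the previous paragraph. It could be zero only if $x$ and $\hat x$ were the two endpoints, but $R>0$ at the bounce. The map is therefore injective, and mLQC-II with a massless scalar field has a smooth exact action.

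%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and conclusions}\label{sec:conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the LQC bounce is an exact solution of a metric theory with finitely many curvature terms. The first-order actions of Ref.~\cite{MVCL} apply for $\rho\ll\rho_c$, whereas those found here apply on the whole range $0<\rho\leq\rho_c$. They need no additional field, infinite sum or choice of branch. The reason is that the two densities with the same $H^2$ have different values of $\dot H$, and a fourth-order theory can tell them apart.

The couplings depend on $w$, as they already do at first order in Eq.~\eqref{R2}. Section~\ref{sec:nogo} shows that this is unavoidable for regular functions of the Riemann tensor. An action valid for all minimally coupled matter must give up smoothness or single-valuedness, finite derivative order, or purely metric field content. This accounts for the form of the constructions in Refs.~\cite{CM,Langlois,AG,BM}.

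The unreduced equations have further solutions, as is usual in fourth-order gravity. Order reduction discards them, and Eq.~\eqref{allorders} shows that it introduces no error in the solution it keeps. It does not follow that the unreduced theory is stable. For instance, if the quintic is rewritten as $f(R,\GB)$ by adding multiples of $\Wey$, then $f_{,R}\approx-2.3$ at the bounce. The kinetic coefficient of its tensor modes, $f_{,R}+4H\dot f_{,\GB}$~\cite{DFT}, is then negative there. Our actions should therefore be read as effective descriptions of the background, like those of Refs.~\cite{Sotiriou,MVCL}.

The background does not fix the Weyl-dependent terms, and beyond degree five it leaves further couplings free. Whether this freedom can be used to match the perturbations or the anisotropic models of LQC remains open.

\end{document}
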